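\documentclass[pra,twocolumn,letterpaper]{revtex4}
\usepackage{amsmath,amssymb,bm}
\def\br{\mathbf r}\def\bk{\mathbf k}\def\bp{\mathbf p}
\def\bx{\mathbf x}\def\bX{\mathbf X}\def\bE{\mathbf E}
\def\bu{\mathbf u}\def\bv{\mathbf v}\def\be{\mathbf e}
\def\hE{\hat{\mathbf E}}\def\hz{\hat{\mathbf z}}
\def\M{\mathsf M}\def\P{\mathsf P}\def\J{\mathsf J}\def\I{\mathsf I}
\def\Re{\mathop{\rm Re}}\def\Im{\mathop{\rm Im}}
\def\artanh{\mathop{\rm artanh}}

\begin{document}

\title{Atom-surface dispersive potential at arbitrary corrugation amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a convergent expansion of the dispersive potential of a ground state atom near a corrugated surface of any amplitude and bounded slope. The atom may sit inside a groove, and the surface may have edges. Each order requires only the Green tensor of a plane interface. Order $N$ gives upper and lower bounds which fix the potential within a factor $(1+\tau^{N+1})/(1-\tau^{N+1})$, where $\tau=\tan(\theta/2)$ and $\theta$ is the largest tilt angle of the surface. This factor is the same for all distances and permittivities. For perfect reflectors we obtain an explicit formula, accurate within a factor $\sec\theta$. We also find the sharp convergence criterion for the ordinary series in the corrugation amplitude, and resum that series for every finite slope.
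\end{abstract}

\maketitle

\section{Introduction}

The force that field fluctuations exert on an atom near a body \cite{CP} is not additive, and its dependence on the shape of the body is hard to predict. Cold atoms above corrugated plates have been proposed as probes of this dependence \cite{Dalvit}, and it is now studied by matter-wave diffraction \cite{Bruneau}. Comparison with such experiments calls for calculations of known accuracy.

Messina, Dalvit, Maia Neto, Lambrecht and Reynaud \cite{Messina} expressed the potential through the reflection operator of the surface. They evaluated it for real materials to first order in the profile $h(\br)$, assuming an amplitude much smaller than both the corrugation period and the atom-surface distance. Low-order expansions have since been applied to rough surfaces \cite{Moreno} and anisotropic particles \cite{Nogueira}, and the second order yields the curvature corrections to the proximity force approximation \cite{BEK}. These calculations do not bound the omitted terms.

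Deep gratings have been treated numerically \cite{Gies,Contreras}. For general shapes there is the multiple scattering expansion of Emig and Bimonte \cite{MSE}, which extends that of Balian and Duplantier \cite{BD}. Its convergence was shown in \cite{MSE} at low and high frequencies and for perfect conductors, and its application to a dielectric wedge required a rounded edge \cite{EmigWedge}. Shape-independent bounds are also known \cite{Venkataram}, but they do not close in on the potential of a given surface. To our knowledge, none of these methods comes with a prescribed accuracy valid for all materials and distances.

In this paper we obtain such a method for all surfaces of bounded slope. The main result is the series (\ref{series}), with the two-sided bounds (\ref{bracket}) and (\ref{width}). We then return to the amplitude expansion begun in \cite{Messina}. We find its sharp convergence criterion, Eq.~(\ref{criterion}), and show in Eq.~(\ref{resum}) that its terms give the exact potential even when it diverges.

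Several ingredients come from other fields. We flatten the surface by a change of coordinates \cite{Chandezon} and stretch the vertical coordinate by a complex factor, as is done for absorbing layers \cite{Chew}. Keeping the incident field exact while expanding the surface response is familiar in rough-surface scattering \cite{Milder}. Nested bounds and fast series based on positivity are classical for composite media \cite{Milton}. The closest work is that of Bruno and Reitich \cite{BR}, who proved that fields diffracted by gratings are analytic in the height near the real axis, and who used conformal maps to sum the series (see also \cite{NR}). The new step here is to find the maximal domain of analyticity common to all profiles and materials, together with a positivity property that holds throughout it.

Section II sets up the formalism and proves this property. Section III derives the convergent expansion, and Sec.~IV treats the ordinary amplitude series. Experimental geometries are considered in Sec.~V, and Sec.~VI concludes.

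\section{Atom-surface interaction in flattened coordinates}

A nonmagnetic body fills the region $z<h(\br)$. The atom is at $(\br_A,z_A)$, at a vertical distance $d=z_A-h_A>0$ from the surface, where $h_A=h(\br_A)$. The only assumption on the profile is
\begin{equation}\label{lip}
|h(\br)-h(\br')|\le s\,|\br-\br'|,\quad s=\tan\theta,
\end{equation}
with $0<\theta<\pi/2$. The polarizability $\alpha(i\xi)$, in SI units, is bounded and nonnegative. The body either has a permittivity $1\le\epsilon(i\xi)<\infty$ for $\xi>0$, or is a perfect reflector.

We move the origin to the atom and set $f(\br)=[h(\br_A+\br)-h_A]/s$, so that $f(\mathbf 0)=0$ and $|\nabla f|\le1$. We write $U(d,t)$ for the potential due to the body
\begin{equation}
B:\quad z<t f(\br)-d .
\end{equation}
The actual surface has $t=s$. At zero temperature \cite{WS},
\begin{equation}\label{U}
U=\frac{\hbar}{2\pi\epsilon_0}\int_0^\infty d\xi\,\alpha(i\xi)\,q^2\,{\rm Tr}\,G_s(\mathbf 0,\mathbf 0),
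\end{equation}
with $q=\xi/c$. Here $G_s=G-G_0$, where $G$ is the Green tensor of $\nabla\times\nabla\times{}+q^2\epsilon$ and $G_0$ is that of empty space. Equation (\ref{U}) is the position-space form of Eq.~(9) of \cite{Messina}, and it also holds inside the grooves.

At a fixed frequency we introduce two bilinear forms, without complex conjugation:
\begin{align}
b(\bu,\bv)&=\int d^3x\,[(\nabla\times\bu)\cdot(\nabla\times\bv)+q^2\bu\cdot\bv],\nonumber\\
V(\bu,\bv)&=q^2(\epsilon-1)\int_B d^3x\;\bu\cdot\bv .
\end{align}
Let ${\cal H}$ be the space of fields with finite norm $\|\bu\|^2=\int(|\nabla\times\bu|^2+q^2|\bu|^2)$. For a dielectric we put ${\cal H}'={\cal H}$. A perfect reflector may be replaced by a conducting sheet, which gives the same field on the side of the atom. In that case we put $V=0$, and ${\cal H}'$ is the subspace of fields whose tangential part vanishes on the surface.

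Given $\bE\in{\cal H}$, let $\bv\in{\cal H}'$ solve
\begin{equation}\label{weak}
(b+V)(\bv,\bm\phi)=b(\bE,\bm\phi)\quad\text{for all }\bm\phi\in{\cal H}',
\end{equation}
and define the response of the surface by
\begin{equation}\label{T}
T(\bE',\bE)=b(\bE',\bu),\qquad \bu=\bE-\bv .
\end{equation}
Equation (\ref{weak}) says that $b(\bu,\bm\phi)=V(\bv,\bm\phi)$ on ${\cal H}'$. Writing $\bE'=\bu'+\bv'$, and denoting complex conjugation by a bar, we get
\begin{align}
T(\bE',\bE)&=b(\bu',\bu)+V(\bv',\bv),\label{sym}\\
T(\bar\bE,\bE)&=b(\bar\bu,\bu)+V(\bar\bv,\bv).\label{energy}
\end{align}
Thus $T$ is symmetric. If $\bE$ vanishes in $B$, then $\bv=\bE$ and $\bu=0$. Hence $T$ depends only on the values of its arguments in $B$, and any extension to the rest of space may be used.

We apply this to the dipole fields $\bE_j=q\,G_0(\cdot,\mathbf 0)\,\mathbf n_j$, where $\mathbf n_j$ are the three Cartesian unit vectors. As an extension we take $(1-\chi)\bE_j$, with a smooth cutoff $\chi$ supported in vacuum and equal to one near the atom. Then (\ref{weak}) identifies $-\bu$ with the scattered field $qG_s\mathbf n_j$. Since $\bu$ is a smooth vacuum solution on the support of $\chi$, integration by parts gives $b((1-\chi)\bE_j,\bu)=q\,u_j(\mathbf 0)$. Therefore
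\begin{equation}\label{UT}
\begin{gathered}
U=-\langle T(\bE_j,\bE_j)\rangle,\\
\langle\,\cdots\rangle\equiv\frac{\hbar}{2\pi\epsilon_0}\int_0^\infty d\xi\,\alpha(i\xi)\sum_{j=1}^3(\cdots).
\end{gathered}
\end{equation}

We now choose a length $D>0$, set $\lambda=d/D$, and introduce coordinates $\bX=(\br,\zeta)$ by
\begin{equation}\label{map}
\bx=(\br,\;\lambda\zeta+tf(\br)).
\end{equation}
The body becomes the half-space $\zeta<-D$. Let $\J=\partial\bx/\partial\bX$, whose determinant is $\lambda$. Fields transform as
\begin{equation}\label{pull}
\hE=\J^T\bE,\qquad\nabla_X\times\hE=\lambda\,\J^{-1}\,\nabla_x\times\bE .
\end{equation}
The map is Lipschitz with a Lipschitz inverse, so it preserves ${\cal H}$ and ${\cal H}'$. In terms of the transformed fields the forms read
\begin{align}
b(\bu,\bv)&=\int d^3X\,[(\nabla\times\bu)\cdot\M(\nabla\times\bv)+q^2\bu\cdot\P\bv],\nonumber\\
V(\bu,\bv)&=q^2(\epsilon-1)\int_{\zeta<-D}d^3X\;\bu\cdot\P\bv .\label{forms}
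\end{align}
Here $\M=\J^T\J/\lambda$ and $\P=\M^{-1}$. With $\bp=\nabla f$ and $\I_\parallel$ the identity in the horizontal plane,
\begin{align}
\M&=\begin{pmatrix}(\I_\parallel+t^2\bp\bp^T)/\lambda&t\bp\\ t\bp^T&\lambda\end{pmatrix},\nonumber\\
\P&=\begin{pmatrix}\lambda\I_\parallel&-t\bp\\-t\bp^T&(1+t^2p^2)/\lambda\end{pmatrix}.\label{MP}
\end{align}

These expressions make sense for complex $\lambda$ and $t$. The matrix $\Re\P$ is positive definite when $\Re\lambda>0$ and the quantity
\begin{multline}
\Re\lambda\;\Re\frac{1+t^2p^2}{\lambda}-p^2(\Re t)^2\\
=\frac{(\Re\lambda)^2-p^2[\Im(t\bar\lambda)]^2}{|\lambda|^2}
\end{multline}
is positive. This holds for every $|\bp|\le1$ on the domain
\begin{equation}\label{Omega}
\Omega=\{(\lambda,t)\in\mathbb C^2:\ |\Im(t\bar\lambda)|<\Re\lambda\}.
\end{equation}
The matrix $\Re\M=\M^\dagger(\Re\P)\M$ is then positive definite too. The condition in (\ref{Omega}) is equivalent to
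\begin{equation}\label{halfplanes}
\Re\frac{1+it}{\lambda}>0,\qquad\Re\frac{1-it}{\lambda}>0,
\end{equation}
so in these two variables $\Omega$ is a product of half-planes. It is unchanged if $\lambda$ is replaced by $d=D\lambda$.

On a compact subset of $\Omega$ we have $\Re\M,\Re\P\ge\delta>0$ and $\|\M\|,\|\P\|\le C$. By the Lax-Milgram theorem, (\ref{weak}) has a unique solution. It is holomorphic in $(\lambda,t)$, because it is obtained by inverting a holomorphic family of bounded invertible operators. Equations (\ref{sym}) and (\ref{energy}) remain valid. Together with (\ref{T}), the latter gives
\[
\delta\|\bu\|^2\le\Re T(\bar\bE,\bE)\le C\|\bE\|\,\|\bu\| .
\]
We conclude that $T$ is holomorphic on $\Omega$ and satisfies
\begin{align}
\Re T(\bar\bE,\bE)&\ge0,\label{positive}\\
|T(\bE',\bE)|&\le(C^2/\delta)\,\|\bE'\|\,\|\bE\|.\label{Tbound}
\end{align}
The constants do not depend on $f$, $q$ or $\epsilon$.

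Appendix A shows that the incident fields $\hE_j$ are also holomorphic on $\Omega$, with norms that decay exponentially in $q$. All frequency integrals below therefore converge, uniformly on compact subsets of $\Omega$.

\section{Interaction potential at arbitrary amplitude}

We join the plane to the actual surface along the curve
\begin{equation}\label{curve}
\lambda(w)=\frac{1+w^2}{1-w^2},\qquad t(w)=\frac{2w}{1-w^2}.
\end{equation}
Along it $(1\pm it)/\lambda=(1\pm iw)/(1\mp iw)$. By (\ref{halfplanes}), the whole disk $|w|<1$ is mapped into $\Omega$. We choose $D=d\cos\theta$. The actual geometry, $\lambda=\sec\theta$ and $t=\tan\theta$, is then reached at
\begin{equation}
w=\tau\equiv\tan(\theta/2)<1 .
\end{equation}

In this section we keep $\hE_j$ at its real, physical value, and let only the response $T_w$ vary along the curve. The function
\begin{equation}\label{Phi}
\Phi(w)=\langle T_w(\hE_j,\hE_j)\rangle=\sum_{n\ge0}\Phi_nw^n
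\end{equation}
is holomorphic in the unit disk and real on the real axis. It obeys $\Re\Phi\ge0$ by (\ref{positive}), and $\Phi(\tau)=-U$.

Its coefficients follow from a recursion. Since $\lambda^2=1+t^2$ on the curve, the Taylor coefficients of (\ref{MP}) are $\M_0=\P_0=\I$ and, for $n\ge1$,
\begin{align}
\M_n=-\P_n&=2(\bp\hz^T+\hz\bp^T),&&n\text{ odd},\nonumber\\
\M_n&=2(2\bp\bp^T-\I_\parallel+\hz\hz^T),&&n\equiv2\bmod4,\nonumber\\
\P_n&=2[\I_\parallel+(2p^2-1)\hz\hz^T],&&n\equiv2\bmod4,\nonumber\\
\M_n=\P_n&=2\I,&&n\equiv0\bmod4.
\end{align}
Let $b_n$ and $V_n$ be the forms (\ref{forms}) built from these matrices. Expanding (\ref{weak}) and (\ref{T}) for each $j$ gives
\begin{align}
(b_0+V_0)(\bv_n,\bm\phi)&=b_n(\hE_j,\bm\phi)\nonumber\\
&\quad-\sum_{m=1}^n(b_m+V_m)(\bv_{n-m},\bm\phi),\label{rec}
\end{align}
\begin{equation}\label{Phin}
\Phi_n=\Big\langle b_n(\hE_j,\hE_j)-\sum_{m=0}^nb_m(\hE_j,\bv_{n-m})\Big\rangle .
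\end{equation}
The left side of (\ref{rec}) is the Maxwell operator of a plane interface. It is diagonal in the horizontal wave vector, and its inverse is known in terms of the Fresnel coefficients \cite{WS}. No other inversion is needed.

Positivity controls all the coefficients. For $n\ge1$ and $\varrho<1$,
\[
\Phi_n\varrho^n=\frac1\pi\int_0^{2\pi}d\psi\;e^{-in\psi}\Re\Phi(\varrho e^{i\psi}).
\]
Letting $\varrho\to1$ gives Carath\'eodory's inequality $|\Phi_n|\le2\Phi_0$. We thus obtain, for every profile obeying (\ref{lip}),
\begin{equation}\label{series}
U=-\sum_{n=0}^N\Phi_n\tau^n+\Delta_N,\quad
|\Delta_N|\le\frac{2\Phi_0\,\tau^{N+1}}{1-\tau}.
\end{equation}

The normal and lateral forces converge at the same rate. Displace the atom while keeping the coordinates fixed, and let $\partial\hE_j$ be the resulting derivative of the incident field. The force along the displacement is $2\langle T_\tau(\partial\hE_j,\hE_j)\rangle$. The argument above gives $|T_n(\bE,\bE)|\le2T_0(\bE,\bE)$ for every real $\bE$, where $T_n$ are the Taylor coefficients of $T_w$. By polarization and the Cauchy-Schwarz inequality, truncating the force at order $N$ leaves an error of at most
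\begin{equation}
\frac{4\tau^{N+1}}{1-\tau}\Big[\Phi_0\,\langle T_0(\partial\hE_j,\partial\hE_j)\rangle\Big]^{1/2}.
\end{equation}

The same coefficients give two-sided bounds on $U$ through Schur's algorithm \cite{Schur}. We may assume $\Phi_0>0$, since otherwise $U=0$. Define
\begin{equation}
Y_0=\frac{\Phi-\Phi_0}{\Phi+\Phi_0},\qquad
Y_{k+1}=\frac{Y_k/w-\gamma_k}{1-\gamma_kY_k/w},
\end{equation}
with $\gamma_k=Y_k'(0)$. Each $\gamma_k$ is a real rational function of $\Phi_0,\dots,\Phi_{k+1}$. Repeated use of the Schwarz lemma shows that $|Y_k(w)|\le|w|$ and $|\gamma_k|\le1$. If some $|\gamma_k|=1$, then $Y_k=\gamma_kw$ and the algorithm stops with the exact potential. Otherwise, start from $y_N^\pm=\pm\tau$ and compute, for $k=N-1,\dots,0$,
\begin{equation}\label{back}
y_k^\pm=\tau\,\frac{\gamma_k+y_{k+1}^\pm}{1+\gamma_ky_{k+1}^\pm},\qquad
W_N^\pm=\Phi_0\frac{1+y_0^\pm}{1-y_0^\pm}.
\end{equation}
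The exact values $Y_k(\tau)$ obey the same recursion, and $|Y_N(\tau)|\le\tau$. Each step is increasing and maps $[-\tau,\tau]$ into itself. Hence
\begin{equation}\label{bracket}
W_N^-\le W_{N+1}^-\le-U\le W_{N+1}^+\le W_N^+ .
\end{equation}

To bound the gap we use the variable $\artanh y$. One step of (\ref{back}) is then a translation followed by the odd map $\beta(x)=\artanh(\tau\tanh x)$. The derivative
\[
\beta'(x)=\tau\,\frac{1-\tanh^2x}{1-\tau^2\tanh^2x}
\]
is positive and decreases with $|x|$. An interval of half-length $\ell$ is therefore sent to one of half-length at most $\beta(\ell)$. Starting from $\artanh\tau$, we reach at most $\artanh\tau^{N+1}$ after $N$ steps. Since $\ln(W_N^\pm/\Phi_0)=2\artanh y_0^\pm$,
\begin{equation}\label{width}
\sqrt{\frac{W_N^+}{W_N^-}}\le\frac{1+\tau^{N+1}}{1-\tau^{N+1}} .
\end{equation}
Thus $-(W_N^+W_N^-)^{1/2}$, which involves only $\Phi_0,\dots,\Phi_N$, equals the exact potential within the factor on the right of (\ref{width}). The atomic species, the material, the distance and the details of the profile do not enter this factor.

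At first order $\gamma_0=\Phi_1/2\Phi_0$, and the bounds are
\begin{equation}\label{first}
\frac{\Phi_0}{\sec\theta-\gamma_0\tan\theta}\le-U\le\Phi_0(\sec\theta+\gamma_0\tan\theta).
\end{equation}
They need only the first step, $n=0$, of (\ref{rec}). Indeed the terms containing $\partial_w\bv$ cancel when (\ref{sym}) is differentiated, which leaves $\Phi_1=\langle b_1(\bu_0,\bu_0)+V_1(\bv_0,\bv_0)\rangle$ with $\bu_0=\hE_j-\bv_0$. The ratio of the two bounds is at most $1+s^2$. Both therefore contain the complete first-order potential, while remaining valid at any amplitude.

For a perfect reflector the result is explicit. The mirror reflection $\zeta+D\to-(\zeta+D)$ preserves ${\cal H}'$ and changes $t$ into $-t$ in $b$. Choosing the mirror-symmetric extension of $\hE_j$, we see that $\Phi(-w)=\Phi(w)$, so that $\gamma_0=0$. A similar cancellation of odd orders occurs in \cite{BD}.

At $w=0$, the field $\bu$ is the decaying vacuum solution on both sides of the plane with tangential value
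\begin{equation}\label{trace}
\be_j(\br)=\big[\bE_{j\parallel}+E_{jz}\nabla h\big]_{\text{surface}} .
\end{equation}
This is the free dipole field (\ref{dipole}), evaluated on the actual surface. Let $\tilde\be_j(\bk)$ be its Fourier transform and $\kappa=(q^2+k^2)^{1/2}$. Above and below the plane, $\bu$ has Fourier components $(\tilde\be_j,\pm i\bk\cdot\tilde\be_j/\kappa)\,e^{-\kappa|\zeta+D|}$. Inserting them into $b_0(\bu,\bu)$ and using (\ref{first}), we find
\begin{equation}\label{perfect}
\Phi_0=2\Big\langle\int\frac{d^2\bk}{(2\pi)^2}\,
\frac{\kappa^2|\tilde\be_j|^2-|\bk\cdot\tilde\be_j|^2}{\kappa}\Big\rangle,
\end{equation}
\begin{equation}\label{perfectbound}
\Phi_0\cos\theta\le-U\le\Phi_0\sec\theta .
\end{equation}
Appendix B checks that the linearization of (\ref{perfect}) gives the perfect-reflector kernel of \cite{Messina}.

\section{Convergence and resummation of the perturbative potential}

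We now let the incident field vary with the geometry, as it does in ordinary perturbation theory. By (\ref{UT}), (\ref{Tbound}) and Appendix A, $U(d,t)$ is holomorphic on $\Omega$. For a given atom it is bounded on each compact subset, uniformly in the profile and the material.

The expansion of \cite{Messina} is obtained by replacing $h$ with $\eta h$ at fixed $z_A>0$:
\begin{equation}\label{amp}
U(z_A-\eta h_A,\;\eta s)=\sum_{n\ge0}\eta^nU^{(n)} .
\end{equation}
The argument on the left belongs to $\Omega$ exactly when
\begin{equation}\label{etadomain}
s z_A|\Im\eta|+h_A\Re\eta<z_A .
\end{equation}
This region contains the disk of radius $\eta_c=(s^2+h_A^2/z_A^2)^{-1/2}$. Hence $\sum_nU^{(n)}$ converges to the exact potential whenever
\begin{equation}\label{criterion}
s^2+\frac{h_A^2}{z_A^2}<1 .
\end{equation}
For $h=a\cos kx$, convergence at all lateral positions is ensured by $a^2(k^2+z_A^{-2})<1$.

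A particular profile may allow a larger range, but no better criterion in terms of $s$, $h_A$ and $z_A$ exists. Whenever the left side of (\ref{criterion}) exceeds one, Appendix C gives a surface with these three parameters for which the series diverges.

The perturbative terms determine the potential even then. Write $U(D,t)=\sum_mU_m(D)\,t^m$ for small $t$. Here $s^mU_m(D)$ is the usual term of order $m$ for the profile $h-h_A$ and an atom at height $D$. Thus $U_0$ is the planar potential, and
\begin{equation}
sU_1(D)=\int\frac{d^2\bk}{(2\pi)^2}e^{i\bk\cdot\br_A}[g(k,D)-g(0,D)]H(\bk),
\end{equation}
where $g$ is the response function of \cite{Messina} and $H$ is the Fourier transform of $h$.

The function $U(D\lambda(w),t(w))$ is holomorphic in the unit disk. Taking $D=d\cos\theta$ and $w=\tau$, we obtain for every finite slope
\begin{equation}\label{resum}
U=\sum_{n\ge0}A_n\tan^n(\theta/2).
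\end{equation}
To find $A_n$, insert $t=2w/(1-w^2)$ and $\lambda-1=2w^2/(1-w^2)$ into the double Taylor series about $(D,0)$. This gives $A_0=U_0(D)$ and, for $n\ge1$,
\begin{equation}\label{An}
A_n=\sum_{m,l}2^{m+l}\binom{\frac{n+m}{2}-1}{m+l-1}\frac{D^l}{l!}\,\partial_D^lU_m(D).
\end{equation}
The sum runs over $m,l\ge0$ such that $m+l\ge1$ and $n-m-2l$ is even and nonnegative. For example,
\begin{gather*}
A_1=2U_1,\qquad A_2=4U_2+2DU_0',\\
A_3=8U_3+2U_1+4DU_1'.
\end{gather*}
Only perturbative orders up to $n$ enter $A_n$. By Cauchy's estimate, the remainder of (\ref{resum}) after order $N$ is $O(\varrho^N)$ for every $\varrho$ with $\tau<\varrho<1$, uniformly in the profile and the material.

The expansion parameter $\tau$ is optimal in the following sense. First, $\Omega$ cannot be enlarged, because Appendix C shows that singularities of admissible surfaces are dense in its boundary. Second, consider any holomorphic map $w\mapsto(d(w),t(w))$ of the unit disk into $\Omega$, with $t(0)=0$ and $t(w_0)=s$. By (\ref{Omega}), $t$ avoids the two cuts $\pm i[1,\infty)$. The function $t/(1+\sqrt{1+t^2})$ maps this cut plane onto the unit disk, so the Schwarz lemma gives $|w_0|\ge\tau$.

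\section{Experimental prospects}

Equation (\ref{width}) tells how many orders suffice before any calculation is made. The condensate experiment discussed in \cite{Messina} involves an amplitude of $100$~nm and a period of $10\,\mu$m. For a sinusoidal profile this means $s=0.063$. The first-order bounds (\ref{first}) then fix the total potential within $0.2\%$, for gold as well as silicon. This remains true at distances smaller than the amplitude.

For steeper structures, an accuracy of $1\%$ is guaranteed at the following orders:
\begin{center}
\begin{tabular}{c|cccc}
$\theta$&$30^\circ$&$45^\circ$&$60^\circ$&$80^\circ$\\\hline
$\tau$&0.268&0.414&0.577&0.839\\
$N$&4&6&9&30
\end{tabular}
\end{center}
These figures concern the truncation error. Errors in the optical data and in the evaluation of the integrals (\ref{Phin}) must be added to it. Since periodicity is not required, a measured height map may be used as the profile. The bounds also hold frequency by frequency, and so apply to every nonzero Matsubara term at finite temperature.

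The guaranteed order grows linearly with $s$ for steep profiles, and vertical walls or overhangs lie outside (\ref{lip}). A rectangular dielectric grating can still be bracketed. For real fields and parameters, $T(\bE,\bE)$ is the minimum over $\bv$ of $b(\bE-\bv,\bE-\bv)+V(\bv,\bv)$, which increases when material is added. One may therefore apply (\ref{bracket}) to an inscribed and a circumscribed trapezoidal grating, provided the atom is outside both.

\section{Conclusions}

We have extended the first-order potential of an atom near a corrugated surface to all orders and all finite slopes. The expansion uses only the planar Green tensor, and gives nested bounds whose relative gap is controlled by the largest tilt angle alone. For perfect reflectors, its leading term is an explicit integral of the free dipole field.

The ordinary amplitude series converges under the sharp condition (\ref{criterion}). Beyond that range it is summed by passing to the variable $\tan(\theta/2)$, so that response functions computed for shallow corrugations can also be used for deep ones.

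\appendix

\section{Dipole field for complex parameters}

With $R^2=\bx\cdot\bx$, the incident field and its curl are
\begin{align}
q\bE_j&=\frac{e^{-qR}}{4\pi R^3}\Big[(1+qR+q^2R^2)\,\mathbf n_j\nonumber\\
&\qquad\qquad-(3+3qR+q^2R^2)\frac{x_j\bx}{R^2}\Big],\label{dipole}\\
\nabla\times\bE_j&=-\frac{q(1+qR)e^{-qR}}{4\pi R^3}\,\bx\times\mathbf n_j .\nonumber
\end{align}
We must control $R$ when $\bx$ is the complex point (\ref{map}).

Put $\bp_*=f(\br)\,\br/r^2$, with $\bp_*=\mathbf 0$ at $\br=\mathbf 0$. Then $|\bp_*|\le1$ and $f=\bp_*\cdot\br$. Hence $\bx=\J(\bp_*)\bX$, and
\begin{equation}
R^2=\lambda\;\bX\cdot\M(\bp_*)\bX .
\end{equation}
On a compact subset of $\Omega$, the two numbers $\lambda$ and $\bX\cdot\M(\bp_*)\bX/|\bX|^2$ stay in a compact subset of the open right half-plane. So does the product of their principal square roots. This defines $R$ holomorphically, with
\begin{equation}
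\Re R\ge\delta|\bX|,\qquad|R|+|\bx|\le C|\bX| .
\end{equation}

The field (\ref{dipole}) is locally holomorphic in $\bx$, so the chain rule still gives (\ref{pull}). It follows that
\[
q|\hE_j|+|\nabla\times\hE_j|\le C'\,\frac{(1+q|\bX|)^2}{|\bX|^3}\,e^{-\delta q|\bX|}.
\]
In the body $|\bX|\ge D$. We extend $\hE_j$ by mirror reflection in the plane $\zeta=-D$, with even tangential and odd normal components. This extension belongs to ${\cal H}$ and doubles the squared norm. Integration gives
\begin{equation}
\|\hE_j\|^2\le C''D^{-3}e^{-\delta qD},
\end{equation}
with constants that depend only on the compact subset. The pointwise bound also shows, by dominated convergence, that $\hE_j$ is holomorphic as an element of ${\cal H}$.

\section{Small-amplitude limit for perfect reflectors}

On the reference plane let $\mathbf K_j=\partial_z\bE_{j\parallel}-\nabla E_{jz}$, where $\nabla$ is horizontal. Below the atom, the Fourier components of $\bE_j$ are divergence free and vary as $e^{\kappa z}$. For $h=0$ this implies
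\[
\tilde{\mathbf K}_j=\kappa\tilde\be_j-\bk(\bk\cdot\tilde\be_j)/\kappa,\qquad
\nabla\cdot\mathbf K_j=-q^2E_{jz}.
\]
The first-order change of (\ref{trace}) is $h\mathbf K_j+\nabla(hE_{jz})$. Inserting it into (\ref{perfect}) and integrating by parts, we get
\begin{equation}
U^{(1)}=-4\Big\langle\int d^2\br\;h\,(\mathbf K_j^2+q^2E_{jz}^2)\Big\rangle .
\end{equation}

On the plane, the Fourier transform of $\bE_j$ is
\[
\frac{q\,e^{-\kappa z_A}}{2\kappa}\Big(\mathbf n_j-\frac{Q_j\mathbf Q}{q^2}\Big),\qquad\mathbf Q=(i\bk,\kappa).
\]
Summing over $j$ gives, in the notation of \cite{Messina},
\begin{multline}
a_{\bk,\bk'}=-\frac{e^{-(\kappa+\kappa')z_A}}{q^2\kappa\kappa'}
\big[k^2k'^2+\kappa\kappa'\,\bk\cdot\bk'\\
+q^2(\bk\cdot\bk'+2\kappa\kappa')\big].
\end{multline}
With $2\bk\cdot\bk'=\kappa^2+\kappa'^2-2q^2-|\bk-\bk'|^2$, this is Eq.~(B1) of that paper.

\section{Singularities of conducting wedges}

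Take a perfect reflector and a constant polarizability $\alpha$, which is the Casimir-Polder regime. Let $f=\min(x,x_0)$ if $x_0>0$, and $f=\max(x,x_0)$ if $x_0<0$. Put $\sigma={\rm sgn}\,x_0$. For real $d>0$ and real $t$, the vacuum region is a wedge of opening angle $\pi/\nu=\pi+\sigma\arctan t$.

Let $\rho$ be the distance from the atom to the edge, and $\varphi$ its angle from the inclined face. The exact potential is \cite{Brevik,EmigWedge}
\begin{multline}\label{wedge}
U=-\frac{\hbar c\,\alpha}{1440\pi^2\epsilon_0\rho^4}\Big[\frac{135\nu^4}{\sin^4\nu\varphi}-\frac{90\nu^2(\nu^2-1)}{\sin^2\nu\varphi}\\
-(\nu^2-1)(\nu^2+11)\Big].
\end{multline}
The edge is at $(x,z)=(x_0,tx_0-d)$. In the variables $a_\pm=(1\pm it)/d$, plane geometry gives
\begin{gather}
e^{2i\arctan t}=\frac{a_+}{a_-},\qquad
e^{2i\sigma\varphi}=\frac{a_+}{a_-}\,\frac{x_0a_-+i}{x_0a_+-i},\nonumber\\
\rho^2=d^2(x_0a_+-i)(x_0a_-+i).
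\end{gather}

On $\Omega$ we have $\Re a_\pm>0$, so each of $a_\pm$ and $x_0a_\pm\mp i$ stays in an open half-plane bounded by the imaginary axis. Thus $\varphi$ and $\arctan t$ continue holomorphically, with $\Re\varphi$ bounded and $|\Re\arctan t|<\pi/2$. By uniqueness of analytic continuation, (\ref{wedge}) holds throughout $\Omega$.

Now let $a_+\to i/x_0$, while $a_-$ tends to a point with positive real part. Then $\rho^2\to0$ and $|\Im\varphi|\to\infty$. The limit of $\nu$ has positive real part, so $|\sin\nu\varphi|\to\infty$. This limit differs from $1$ because $a_+\ne a_-$, so $(\nu^2-1)(\nu^2+11)$ does not tend to zero. Hence $U$ diverges as $\rho^{-4}$. The same happens when $a_-\to-i/x_0$. As $x_0$ varies, these points are dense in the boundary of $\Omega$.

Finally, consider the series (\ref{amp}) for the profile $h_A+sf$. If $h_A\ne0$, choose
\begin{equation}
x_0=\frac{sz_A^2}{h_A},\qquad\eta_*=\frac{z_A}{h_A-isz_A}.
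\end{equation}
At $\eta=\eta_*$ one has $a_+=i/x_0$ and $\Re a_-=2/z_A$, so this point is singular. Since $|\eta_*|=\eta_c$, the radius of convergence is exactly $\eta_c$.

If $h_A=0$, the same singularity occurs at $\eta_*=(z_A+ix_0)/(sx_0)$, on the boundary of the strip (\ref{etadomain}). The radius is at most $|\eta_*|$, which tends to $1/s=\eta_c$ as $x_0\to\infty$. In both cases, $\eta_c<1$ implies that the series diverges at $\eta=1$ for a suitable wedge.

\end{document}
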